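\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\a{\alpha}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\m{\mathfrak{m}}
\def\cP{\mathcal{P}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodicity and Kac--Moody automorphic forms]{Ergodicity and the domain of Kac--Moody automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the action of $\Gamma=G_\Z$ on $X=G_\R/K$ for a complete Kac--Moody group of indefinite type with nonsingular symmetrizable Cartan matrix, such as $E_{10}$ or $E_{11}$. We prove that $\Gamma$ acts ergodically on a nonempty open subset of $X$. The complement of its closure is the largest open set on which the Borel Eisenstein series converge. It follows that every continuous automorphic function is constant outside this domain, and that every real-analytic automorphic function on all of $X$ is constant. If the Dynkin diagram has an affine subdiagram, the Eisenstein series nevertheless converge on a nowhere dense set of positive measure outside the domain.
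\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Automorphic forms on Kac--Moody groups are sought for their expected uses in the theory of $L$-functions \cite{BFH,Sh} and in string theory \cite{Ga,BGH,FK}. For a reductive group an automorphic form is a function on the whole symmetric space. For a Kac--Moody group the basic constructions work only on part of it, and one has to ask where automorphic forms can exist at all.

For affine groups, Garland developed reduction theory \cite{G80} and Eisenstein series \cite{G04,G06} over the interior of the Tits cone; see also \cite{GMP}. Eisenstein series in indefinite type were first treated in rank $2$ by Carbone, Lee and Liu \cite{CLL1}. Carbone, Garland, Lee, Liu and Miller \cite{CGLLM} proved that they converge almost everywhere over the interior of the Tits cone. They obtained convergence everywhere on that set under a combinatorial hypothesis which excludes $E_{10}$ and $E_{11}$. Cuspidal series are studied in \cite{CLL2}, and function fields in \cite{LLO}. The full range of convergence in the group variable is left open in \cite{CGLLM}. The related problem of finding a fundamental domain for $G_\Z$ is raised in \cite{BC}.

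\medskip
\noindent{\bf The domain of automorphic forms}

We show that the obstruction to convergence is dynamical, and that it affects every automorphic function, however constructed.

Let $G$ be the complete real Kac--Moody group of an indecomposable, nonsingular, symmetrizable generalized Cartan matrix of indefinite type. Let $B$ be its Borel subgroup, $G=UA^+K$ its Iwasawa decomposition, and $\Gamma=G_\Z$ (see Section~\ref{sec:groups}). Write $H(x)\in\h$ for the logarithm of the $A^+$-component of $x\in X=G/K$. The group $U$ is a projective limit of nilpotent Lie groups, which gives $X\cong U\times\h$ its topology. Null sets are defined by Lebesgue measure on $\h$ and the invariant probability measure on $(\Gamma\cap U)\backslash U$. Let $\varpi_i$ be the fundamental weights, and set
\begin{equation}\label{defP}
\cP=\Big\{x\in X:\ \sup_{\gamma\in\Gamma}\,\min_i\,\varpi_i(H(\gamma x))=\infty\Big\},\qquad \Omega=X\setminus\overline{\cP}.
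\end{equation}
Both sets are $\Gamma$-invariant. Our main result is the following.

\begin{theorem}\label{thm-erg}
The set $\cP$ is open and nonempty, and $\Gamma$ acts ergodically on it: every $\Gamma$-invariant Borel function on $\cP$ is constant almost everywhere.
\end{theorem}

To identify the other set, recall the Borel Eisenstein series
\[
E_\lambda(x)=\sum_{\gamma\in(\Gamma\cap B)\backslash\Gamma}e^{(\lambda+\rho)(H(\gamma x))}.
\]
The parameter $\lambda$ is in the \emph{Godement range} if $\operatorname{Re}\lambda(\a_i^\vee)>1$ for all $i$. Let $\mathfrak C\subset\h$ be the interior of the Tits cone and $A_{\mathfrak C}=\exp\mathfrak C$.

\begin{theorem}\label{thm-conv}
For every $\lambda$ in the Godement range, $\Omega$ is the interior of the set where $E_\lambda$ converges absolutely, and the convergence is uniform on compact subsets of $\Omega$. Continuous $\Gamma$-invariant functions on $\Omega$ separate the orbits in $\Omega$. Moreover $\Omega\supset\Gamma UA_{\mathfrak C}K$, and for $a\in A^+$ one has $aK\in\Omega$ if and only if $a\in A_{\mathfrak C}$.
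\end{theorem}

Call a continuous function on an open subset of $X$ \emph{analytic} if it is real-analytic along the orbits of all one-parameter subgroups of $U$ and of $A^+$.

\begin{corollary}\label{cor}
Let $f$ be a continuous $\Gamma$-invariant function on a $\Gamma$-invariant open set $\cO\subset X$.
\begin{enumerate}
\item[(a)] The function $f$ is constant on $\cO\setminus\Omega$.
\item[(b)] If $f$ is analytic, and $\cO$ is connected and not contained in $\Omega$, then $f$ is constant. In particular, every analytic function on $\Gamma\backslash G/K$ is constant.
\item[(c)] No Borel subset of $X$ meets every $\Gamma$-orbit exactly once.
\end{enumerate}
\end{corollary}

No growth condition or differential equation is assumed here. Thus $\Omega$ is the natural domain of all automorphic functions on $X$, and no regularization of an Eisenstein series can give a nonconstant analytic automorphic function beyond it.

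Theorem~\ref{thm-erg} cannot in general be extended from $\cP$ to $\overline\cP$. The next result applies to $E_{10}$ and $E_{11}$.

\begin{theorem}\label{thm-fat}
Suppose that the Dynkin diagram has a subdiagram of affine type. Then for each $\lambda$ in the Godement range, $E_\lambda$ converges absolutely on a subset of positive measure of the nowhere dense set $\overline\cP\setminus\cP$.
\end{theorem}

The proof of Theorem~\ref{thm-erg}, in Section~\ref{sec:erg}, compares two rates of growth. Expand a bounded invariant function along the filtration of $U$ by the height of roots, and move into $\cP$ by repeated $SL(2,\Z)$-reductions. After $n$ rounds the function is still concentrated in heights at most $C^n$, while the numbers $e^{\a_i(H)}$ are doubly exponentially small in $n$. We prove a nonabelian form of Hecke's bound for Fourier coefficients (Proposition~\ref{hecke}) whose constant is only polynomial in the height. It leaves nothing but the constant term. The scheme is analogous to the proof that the Gauss map is exact, with the equidistribution of closed horocycles (cf.\ \cite{Sa}) as the rank one input.

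Theorem~\ref{thm-conv} is proved in Section~\ref{sec:conv}. It uses a case of Kostant convexity \cite{Ko} (see \cite{ZK} for Kac--Moody groups), and a finiteness property of Coxeter groups of the kind found in \cite{BH,DH}. We include short proofs of both. Theorem~\ref{thm-fat} is proved in Section~\ref{sec:affine}.

\smallskip
\noindent{\bf Remark:} It has been proposed that the wave function of M-theory is an automorphic function on $E_{10}(\Z)\backslash E_{10}/K$ \cite{Ga,BGH,KN}. If such a function is continuous on the complete symmetric space $X$, then it takes a single value at all points of $A^+$ outside $A_{\mathfrak C}$. Invariance under the Weyl group would not imply this, since that group acts properly on $-\mathfrak C$ as well as on $\mathfrak C$. Likewise, $\cP$ contains every point over an open half-space of $\h$ (Proposition~\ref{hermite}). So a nonconstant finite sum of exponentials, like those computed in \cite{FK}, is never the constant term on all of $A^+$ of a measurable automorphic function.

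We do not know whether $E_\lambda$ converges almost everywhere on $\overline\cP\setminus\cP$, or whether every orbit in $\cP$ is dense in $\cP$.

\section{Kac--Moody groups}\label{sec:groups}

Let ${\sf A}=(a_{ij})_{i,j\in I}$, $I=\{1,\dots,r\}$, be as in the introduction, and let $\mathfrak g=\n^-\oplus\h\oplus\n$ be its real Kac--Moody algebra, with Chevalley generators $e_i,f_i$. It is simple \cite[Prop.~1.7]{K}. The simple roots $\a_i$ and coroots $\a_i^\vee$ are bases of $\h^*$ and $\h$, and $\a_j(\a_i^\vee)=a_{ij}$. We write $h=\sum h_i\a_i^\vee$, and $h\le h'$ means that $h_i\le h_i'$ for all $i$. Let $(\cdot|\cdot)$ be the standard invariant form. Define $\rho$ and $\rho^\vee$ by $\rho(\a_i^\vee)=\a_i(\rho^\vee)=1$, and put $\hgt\beta=\beta(\rho^\vee)$.

Let $w=s_{i_\ell}\cdots s_{i_1}$ be a reduced word in the Weyl group $W$. The set $\Phi_w$ of positive roots made negative by $w$ consists of the $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\a_{i_j}$, and
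\begin{equation}\label{wh}
wh=h-\sum_{j=1}^\ell\beta_j(h)\,\a_{i_j}^\vee,\qquad \rho-w^{-1}\rho=\sum_{\beta\in\Phi_w}\beta .
\end{equation}
The same formulas hold with roots and coroots exchanged. Put $\|w\|=\sum_{\beta\in\Phi_w}\hgt\beta$. Then $\|w\|\asymp\|w^{-1}\|$, because $(\rho|w\rho)=(\rho|w^{-1}\rho)$.

Let $\cI$ be the cone of nonnegative combinations $\beta$ of simple roots with $\beta(\a_i^\vee)\le0$ for all $i$. Such a $\beta$ reverses the order on $\h$. Each $w\beta$ is again a nonnegative combination of simple roots, so $\beta\ge0$ on the Tits cone. Also
\begin{equation}\label{betaw}
\beta(w\rho^\vee)=\hgt\beta+\sum_{\a\in\Phi_{w^{-1}}}|\beta(\a^\vee)|,\qquad\beta\in\cI .
\end{equation}
By \cite[Theorem~4.3]{K}, each connected $J\subset I$ of infinite type is the support of some $\delta_J\in\cI$ such that, for all $j\in J$, $\delta_J(\a_j^\vee)=0$ if $J$ is affine and $\delta_J(\a_j^\vee)<0$ if $J$ is indefinite. We fix $\delta=\delta_I$ with $\hgt\delta=1$. Thus $\delta(w\rho^\vee)\asymp1+\|w\|$. The same theorem provides $\theta\in\h$ and $0<\eta<1$ with
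\begin{equation}\label{theta}
\theta_i\ge1,\qquad\a_i(\theta)\le-4\eta\theta_i\qquad(i\in I),
\end{equation}
and shows that $0$ is the only dominant $h$ with $h\ge0$. By homogeneity and compactness,
\begin{equation}\label{indef}
h_i\ge-R\ \text{ and }\ \a_i(h)\ge-R\ \text{ for all }i\quad\Longrightarrow\quad|h|\ll R .
\end{equation}

We use the group of \cite{CG,CGLLM}. Let $V$ be an integrable highest weight module with strictly dominant highest weight $\Lambda$, and let $V_\Z$ be the Kostant $\Z$-form generated by a highest weight vector. For $k\ge1$ let $\mathfrak g_k$ be the sum of the root spaces of height $k$, and put
\[
U_k=\exp\prod_{m\ge k}\mathfrak g_m\subset\operatorname{Aut}(V),\qquad U=U_1 .
\]
The group $G$ is generated by $U$ and the images of the homomorphisms $\varphi_i:SL(2,\R)\to\operatorname{Aut}(V)$ attached to the simple roots. The subgroup $K$ is generated by the $K_i=\varphi_i(SO(2))$, and $B$ by $U$ and the images of the diagonal matrices. We put $A^+=\exp\h$ and $u_i(t)=\exp(te_i)$. We have the Bruhat decomposition $G=\bigsqcup BwB$ and the Iwasawa decomposition $G=UA^+K$, with unique factors. If $U(w)$ is generated by the root groups for $\Phi_w$, then $U=U(w)\,(U\cap w^{-1}Uw)$. See \cite{KP,Ku,DGH}. We give $U=\varprojlim U/U_k$ the limit of the Lie group topologies.

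Let $\Gamma$ be the stabilizer of $V_\Z$ in $G$. It contains the groups $\Gamma_i=\varphi_i(SL(2,\Z))$, and we represent elements of $W$ by products of elements of these. Put $\Gamma(w)=\Gamma\cap BwB$, and $N_\Z=N\cap\Gamma$ for $N\subset U$. The diagonal part of an element of $\Gamma\cap B$ acts on each weight space by $\pm1$. Hence $\Gamma\cap B$ is generated by $U_\Z$ and the $\varphi_i(-1)$, and it preserves $H$. The image of $U_\Z$ in $U/U_k$ is a cocompact lattice of rational points, and $U_\Z\backslash U$ is the projective limit of the resulting nilmanifolds (cf.\ \cite[\S2]{CGLLM}). Let $du$ be its invariant probability measure. On $Y=U_\Z\backslash X$ we use the measure
\[
d\mu=e^{-2\rho(h)}\,du\,dh .
\]
It has full support. A subset of $X$ is null if its image in $Y$ is.

We next introduce rank one coordinates. Fix $i$. For $d\ge1$ let $\n^{(i)}_d$ be the sum of the root spaces for roots $\sum m_j\a_j$ with $\sum_{j\ne i}m_j=d$. It is a finite-dimensional $SL(2,\R)$-module. Put $U^{(i)}_k=\exp\prod_{d\ge k}\n^{(i)}_d$ and $U^{(i)}=U^{(i)}_1$. Let $D=1+\max_{j\neq l}|a_{jl}|$. The Lie algebra $\bigoplus_d\n_d^{(i)}$ is generated by the $(\ad e_i)^me_j$ with $j\ne i$ and $m<D$. So $m_i\le(D-1)d$ for the roots in $\n_d^{(i)}$, and
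\begin{equation}\label{filt}
U_{Dk}\subset U^{(i)}_k\subset U_k .
\end{equation}
We have $U=U^{(i)}\rtimes u_i(\R)$. The action on the $\a_i$-string through $\Lambda$ shows that $U_\Z=U^{(i)}_\Z\rtimes u_i(\Z)$. Writing points as $n\,u_i(\operatorname{Re}z)\exp(\frac12\log(\im z)\,\a_i^\vee+h^0)K$ identifies $X$ with $U^{(i)}\times\HH\times\ker\a_i$. In these coordinates $\im z=e^{\a_i(H(x))}$, and $g\in SL(2,\R)$ acts by
\begin{equation}\label{action}
g\cdot(n,z,h^0)=(gng^{-1},\,gz,\,h^0).
\end{equation}
In particular $G$ acts on $X$ by homeomorphisms. Up to a constant, $\mu$ becomes $e^{-2\rho(h^0)}dn\,dz\,dh^0$, where $dz$ is hyperbolic area. This measure on $U^{(i)}_\Z\backslash X$ is preserved by $\Gamma_i$.

\begin{lemma}\label{bruhat}
Let $w=s_{i_\ell}\cdots s_{i_1}$ be reduced and $\gamma\in\Gamma(w)$. Then $\gamma\in(\Gamma\cap B)\gamma_\ell\cdots\gamma_1$ with $\gamma_j\in\Gamma_{i_j}\setminus B$, and for all $x\in X$
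\begin{equation}\label{loss}
H(\gamma x)=wH(x)-\sum_{\beta\in\Phi_{w^{-1}}}t_\beta\,\beta^\vee\qquad\text{with }t_\beta\ge0 .
\end{equation}
Given $w$, $R$ and a compact subset of $X$, only finitely many cosets $(\Gamma\cap B)\gamma$ have all $t_\beta\le R$ at some point of that subset.
\end{lemma}

\begin{proof}
Let $i=i_1$ and write $\gamma=g\,s_iu_i(t)$ with $g\in Bws_iU(ws_i)$. If $v\in V_\Z$ is a highest weight vector, then $\gamma^{-1}v=u_i(-t)nv'$, where $n\in U^{(i)}$ and $v'\ne0$ has weight $w^{-1}\Lambda$. The vectors $v'$ and $-te_iv'$ are weight components of $\gamma^{-1}v\in V_\Z$. Since $\Lambda(w\a_i^\vee)<0$ we have $e_iv'\ne0$, so $t\in\Q$. Hence $s_iu_i(t)\in B\gamma_1$ for some $\gamma_1\in\Gamma_i$, and $\gamma\gamma_1^{-1}\in\Gamma(ws_i)$. The factorization follows by induction.

If $\gamma_1$ has bottom row $(c,d)$, then $c\neq0$, and \eqref{action} gives
\[
H(\gamma_1x)=s_iH(x)-\log\frac{|cz+d|}{\im z}\,\a_i^\vee .
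\]
The logarithm is nonnegative, and for $z$ in a compact set it is at most $R$ for only finitely many $(c,d)$. The other assertions follow by iteration.
\end{proof}

Thus $\Gamma$ is generated by $U_\Z$ and the $\Gamma_i$. If $S$ is a $U_\Z$-invariant null set, then so is $\Gamma_iS$. It follows that \emph{the $\Gamma$-saturation of a null set is null}.

Finally, let $\cF$ be the usual fundamental domain of $SL(2,\Z)$ and $\Gamma_\infty$ the upper triangular subgroup. A unimodular planar lattice has $O(1+R^2)$ primitive vectors of length at most $R$. Hence, uniformly in $z\in\HH$,
\begin{equation}\label{count}
\#\{\gamma\in\Gamma_\infty\backslash SL(2,\Z):\im\gamma z\ge y\}\ll1/y\qquad(0<y\le1).
\end{equation}

\section{Reduction}\label{sec:red}

To \emph{reduce $x$ at $i$} is to apply an element of $\Gamma_i$ which moves $z$ into $\cF$. This adds a nonnegative multiple of $\a_i^\vee$ to $H(x)$, and afterwards $\a_i(H)\ge\log(\sqrt3/2)>-\frac12$. If $\a_i(H(x))<-1$, the multiple exceeds $\frac14$. Define the Siegel sets
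\[
\mathfrak S_T=\{x\in X:\a_i(H(x))\ge-T\text{ for all }i\}.
\]

\begin{proposition}\label{hermite}
Let $x\notin\cP$. Then every sequence of reductions of $x$, each made at an index $i$ with $\a_i(H)<-1$, is finite. Moreover
\begin{equation}\label{herm}
\beta(H(\gamma x))\ge-\hgt\beta\qquad\text{for all }\beta\in\cI,\ \gamma\in\Gamma .
\end{equation}
Consequently $\cP=\Gamma\cdot\{x:\delta(H(x))<-1\}$, which is open and nonempty.
\end{proposition}

\begin{proof}
Along an infinite sequence all coordinates of $H$ are nondecreasing, and one tends to infinity. After a reduction at $j$ we have $2h_j\ge\sum_{l\ne j}|a_{lj}|h_l-\frac12$, so $h_j$ is large if a neighbouring coordinate is. Since the diagram is connected, $r-1$ further reductions make all coordinates large. Hence $x\in\cP$, a contradiction.

It follows that $\gamma x$ can be reduced to a point $x'\in\mathfrak S_1$ with $H(x')\ge H(\gamma x)$. Then $\beta(H(\gamma x))\ge\beta(H(x'))\ge-\hgt\beta$. Conversely, $\delta(H(\gamma x))$ is unbounded below if $x\in\cP$.
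\end{proof}

\begin{proposition}\label{tits}
We have $\Gamma UA_{\mathfrak C}K\subset\Omega$, and $e^hK\in\cP$ for all $h\notin\overline{\mathfrak C}$. In particular $e^hK\in\Omega$ if and only if $h\in\mathfrak C$.
\end{proposition}

\begin{proof}
If $H(x)\in\mathfrak C$ and $\gamma\in\Gamma(w)$, then $\delta(H(\gamma x))\ge\delta(wH(x))\ge0$ by \eqref{loss}. So the open set $UA_{\mathfrak C}K$ misses $\cP$.

Suppose $e^hK\notin\cP$. Then $\delta(wh)\ge-1$ for all $w$. For $\epsilon>0$ the function $w\mapsto\delta(w(h+\epsilon\rho^\vee))$ therefore tends to infinity, and at a minimum $w(h+\epsilon\rho^\vee)$ is dominant. Hence $h\in\overline{\mathfrak C}$. Finally, $\mathfrak C$ is convex, so its boundary points are limits of points outside $\overline{\mathfrak C}$.
\end{proof}

\section{Ergodicity}\label{sec:erg}

Implied constants in this section depend only on ${\sf A}$, $\theta$ and $\eta$. For $h\in\h$ and a bounded function $f$ on $Y$, let $\la f\ra_h$ be the $\mu$-average of $f$ over
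\[
(U_\Z\backslash U)\times\Big(h+\sum_j[0,1]\,\a_j^\vee\Big).
\]
The measure $e^{-2\rho(h)}dh$ is a product measure in the coordinates $h_j$. Fixing the coordinates with $j\ne i$ amounts to fixing $h^0$. What remains is the average with respect to $dn\,dz$ over a band $y\le\im z\le e^2y$ in $\Gamma_\infty\backslash\HH$, where $e^{\a_i(h)}\ll y\le e^{\a_i(h)}$. The band has area $\asymp e^{-\a_i(h)}$. So for $f\ge0$,
\begin{equation}\label{band}
\la f\ra_h\ \ll\ e^{\a_i(h)}\,\sup_{h^0}\int_{\Gamma_\infty\backslash\HH}\int_{U^{(i)}_\Z\backslash U^{(i)}}f(n,z,h^0)\,dn\,dz .
\end{equation}

For a closed normal subgroup $N$ of $U$, let $\Pi_N$ be the orthogonal projection of $L^2(U_\Z\backslash U)$ onto the $N$-invariant functions. We apply it to functions on $Y$ for each fixed $h$. These projections commute, and $\Pi_N\Pi_{N'}$ projects onto the functions invariant under both groups. We use the same notation for normal subgroups of $U^{(i)}$ and $L^2(U^{(i)}_\Z\backslash U^{(i)})$; the two meanings agree fibre by fibre when both apply. For $N=U_k$ or $U_k^{(i)}$ we have $\Pi_Nf(x)=\int_{N_\Z\backslash N}f(nx)\,dn$. Write $\Pi_k=\Pi_{U_k}$, so that $\Pi_1f$ is the constant term of $f$.

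We begin with two facts about the modular surface.

\begin{lemma}\label{horo}
Let $f:X\to[0,1]$ be Borel and invariant under $U_\Z$ and $\Gamma_i$.
\begin{enumerate}
\item[(a)] There is a function $\bar f$ on $\h$, independent of the coordinate $h_i$, such that $\la|\Pi_1f-\bar f|^2\ra_h\ll e^{\a_i(h)}$ for all $h$. In particular, if $h'\in h+\R\a_i^\vee$, then
\[
|\la f\ra_h-\la f\ra_{h'}|\ll e^{\a_i(h)/2}+e^{\a_i(h')/2}.
\]
\item[(b)] If $\a_i(h)\le0$, there is $h'\in h+\R\a_i^\vee$ with $\a_i(h')\ge-1$ and $\la f\ra_h\ll\la f\ra_{h'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $h^0$. The function $\phi(z)=\int f(n,z,h^0)\,dn$ is $SL(2,\Z)$-invariant. Let $\phi_0(y)$ be its constant term, which equals $\Pi_1f$, and let $\bar f$ be its mean over $\cF$.

(a) For $\psi\in C_c^\infty(0,\infty)$ consider $\sum_{\Gamma_\infty\backslash SL(2,\Z)}\psi(\im\gamma z)$. Its component orthogonal to the constants has squared $L^2$-norm at most $2\int|\psi|^2y^{-2}dy$. This follows from its spectral expansion, because the scattering coefficient has modulus $1$ on the critical line \cite[Ch.~7]{Iw}. Pairing with $\phi-\bar f$ and unfolding, we get by duality
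\[
\int_0^\infty|\phi_0(y)-\bar f|^2\,\frac{dy}{y^2}\ \le\ 2\int_\cF|\phi-\bar f|^2\,dz\ \ll\ 1 .
\]
Now apply \eqref{band}. The second assertion follows since $\la\bar f\ra_h=\la\bar f\ra_{h'}$.

(b) By \eqref{count}, the average of $\phi$ over a band $y\le\im z\le e^2y$ with $y\le1$ is $O(\int_\cF\phi\,dz)$. Choose $h^*\in h+\R\a_i^\vee$ with $\a_i(h^*)=-1$. The bands belonging to $h^*+m\a_i^\vee$, for $m=0,1,2,\dots$, cover $\cF$ and have area $O(e^{-2m})$. Averaging over $h^0$ gives $\la f\ra_h\ll\sum_{m\ge0}e^{-2m}\la f\ra_{h^*+m\a_i^\vee}$.
\end{proof}

The next estimate is the key step.

\begin{proposition}\label{hecke}
Let $F:X\to[0,1]$ be Borel and $\Gamma$-invariant. For all $k\ge2$ and $h\in\h$,
\[
\la|\Pi_kF-\Pi_1F|^2\ra_h\ \ll\ k^2\sum_{i\in I}e^{\a_i(h)} .
\]
\end{proposition}

\begin{proof}
Fix $i$. Since $k\ge2$, the group $U_k$ lies in $U^{(i)}$, and its Lie algebra is $\m=\prod_{d\ge1}\m_d$ with $\m_d\subset\n_d^{(i)}$. Each $\m_d$ is stable under $e_i$ and $\h$. So the $SL(2,\R)$-module it generates is
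\[
\overline\m_d=\sum_{m\ge0}(\ad f_i)^m\m_d .
\]
The space $\prod_d\overline\m_d$ is the sum of the ideals $\Ad(g)\m$, $g\in SL(2,\R)$, of the Lie algebra of $U^{(i)}$. Hence the groups $N_d=\exp\prod_{d'\ge d}\overline\m_{d'}$ are normal in $U$ and normalized by $\Gamma_i$. The quotient $N_d/N_{d+1}$ is the vector group $\overline\m_d$. Put $N(i)=N_1$. Since $N_k=U_k^{(i)}$, we have $N_k\subset\gamma^{-1}U_k\gamma\subset N(i)$ for all $\gamma\in\Gamma_i$.

Consider the projections $Q_\gamma=\Pi_{\gamma^{-1}U_k\gamma}-\Pi_{N(i)}$ on $L^2(U^{(i)}_\Z\backslash U^{(i)})$. We claim the operator inequality
\begin{equation}\label{bessel}
\sum_{\gamma\in\Gamma_\infty\backslash SL(2,\Z)}Q_\gamma\ \le\ Dk .
\end{equation}
Let $\mathcal H_d$ be the range of $\Pi_{N_{d+1}}-\Pi_{N_d}$. Each $Q_\gamma$ preserves the $\mathcal H_d$ and vanishes on the orthogonal complement of $\bigoplus_{d<k}\mathcal H_d$. So we may work on a single $\mathcal H_d$ with $d<k$.

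The vector group $\overline\m_d$ acts on $\mathcal H_d$ without nonzero fixed vectors. Its spectral measure therefore lives on the nonzero linear forms $\chi$ on $\overline\m_d$. A vector in $Q_\gamma\mathcal H_d$ has spectral support among the $\chi$ which vanish on $\Ad(\gamma^{-1})\m_d$. For all cosets but one, $\gamma^{-1}$ is the product of $\left(\begin{smallmatrix}1&0\\ s&1\end{smallmatrix}\right)$ and an upper triangular matrix, and distinct cosets give distinct $s$. Then $\Ad(\gamma^{-1})\m_d=\exp(s\ad f_i)\m_d$. Given $\chi\ne0$, there is $Z\in\m_d$ for which the polynomial
\[
s\longmapsto\chi\big(\exp(s\ad f_i)Z\big)
\]
is nonzero. Its degree is at most $(D-1)d$. So $\chi$ vanishes on $\Ad(\gamma^{-1})\m_d$ for at most $(D-1)d+1\le Dk$ cosets. This proves \eqref{bessel}.

Fix $h^0$ and put $F_z(n)=F(n,z,h^0)$. By \eqref{action} we have $F_{\gamma z}(\gamma n\gamma^{-1})=F_z(n)$, and hence $\|Q_1F_{\gamma z}\|=\|Q_\gamma F_z\|$. Therefore
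\[
\int_{\Gamma_\infty\backslash\HH}\|Q_1F_z\|^2\,dz=\int_\cF\sum_\gamma\|Q_\gamma F_z\|^2\,dz\ \ll\ k .
\]
By \eqref{band},
\begin{equation}\label{onei}
\la|\Pi_kF-\Pi_{N(i)}F|^2\ra_h\ll k\,e^{\a_i(h)} .
\end{equation}

Now let $i$ vary. The space $\bigoplus_{m\ge k}\mathfrak g_m$ is nonzero, because $\mathfrak g$ is infinite-dimensional, and it is stable under $\h\oplus\n$. Since $\mathfrak g$ is simple, this space generates $\mathfrak g$ as an $\n^-$-module. Comparing heights gives
\[
\mathfrak g_{k-1}=\sum_i[f_i,\mathfrak g_k].
\]
So the groups $N(i)$ together generate a group containing $U_{k-1}$. As the projections commute,
\[
\Pi_k-\Pi_{k-1}\ \le\ \Pi_k-\prod_i\Pi_{N(i)}\ \le\ \sum_i(\Pi_k-\Pi_{N(i)}).
\]
Thus $\la|\Pi_kF-\Pi_{k-1}F|^2\ra_h\ll k\sum_ie^{\a_i(h)}$ by \eqref{onei}. These differences are orthogonal for distinct $k$, and summing them completes the proof.
\end{proof}

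\begin{proof}[\bf Proof of Theorem~\ref{thm-erg}]
The set $\cP$ is open and nonempty by Proposition~\ref{hermite}. Let $F$ be the indicator function of a $\Gamma$-invariant Borel set. By \eqref{theta}, for $T\ge1$,
\begin{equation}\label{move}
h\ge T\theta\ \text{ and }\ h_i\le(1+\eta)T\theta_i\quad\Longrightarrow\quad\a_i(h)\le-2\eta T .
\end{equation}
Put $T_n=(1+\eta)^nT$.

\emph{Step 1: the averages of $F$ have a limit.} Let $h\ge T\theta$ and $T\le T'\le T_1$. Replace the coordinates $h_i$ by $\max(h_i,T'\theta_i)$, one at a time. Whenever a coordinate changes, \eqref{move} applies both before and after the change. By Lemma~\ref{horo}(a), $\la F\ra_h$ changes in total by $O(e^{-\eta T})$. Repeat this with $T_1,T_2,\dots$ in place of $T$. In this way we can pass from $h$ to any sufficiently large multiple of $\theta$, with total error $\ll\sum_ne^{-\eta T_n}\ll e^{-\eta T}$. Hence there is $p\in[0,1]$ such that
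\begin{equation}\label{limit}
\la F\ra_h=p+O(e^{-\eta T})\qquad\text{for all }h\ge T\theta,\ T\ge1 .
\end{equation}

\emph{Step 2: the limit is $0$ or $1$.} Put $R_k(h)=\la|F-\Pi_kF|^2\ra_h$. The function $f=|F-\Pi_{U_k^{(i)}}F|^2$ takes values in $[0,1]$ and is invariant under $U_\Z$ and $\Gamma_i$. By \eqref{filt} we have $R_{Dk}(h)\le\la f\ra_h\le R_k(h)$ for all $h$. So Lemma~\ref{horo}(a) gives, uniformly in $k$,
\[
R_{Dk}(h')\le R_k(h)+O\big(e^{\a_i(h)/2}+e^{\a_i(h')/2}\big)\qquad(h'\in h+\R\a_i^\vee).
\]
Apply this to the $rn$ moves which lead from $T\theta$ to $T_n\theta$. With $k_n=D^{rn}k$ we obtain
\[
R_{k_n}(T_n\theta)\le R_k(T\theta)+O(e^{-\eta T}).
\]

For a product measure, the variance of a function is at most the sum over $i$ of its squared distances from the functions independent of the $i$th coordinate. So by Lemma~\ref{horo}(a) the variance of $\Pi_1F$ with respect to $\la\cdot\ra_h$ is $O(\sum_ie^{\a_i(h)})$. Now decompose $F$ orthogonally as $(F-\Pi_{k_n}F)+(\Pi_{k_n}F-\Pi_1F)+\Pi_1F$. Using Proposition~\ref{hecke} and $F^2=F$, we find
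\[
\la F\ra_{T_n\theta}-\la F\ra_{T_n\theta}^2\ \le\ R_k(T\theta)+O(e^{-\eta T})+O\big(k_n^2\,e^{-2\eta T_n}\big).
\]
As $n\to\infty$ the last term tends to $0$, and the left side tends to $p(1-p)$. Next let $k\to\infty$. Since $U_\Z\backslash U$ is the projective limit of its quotients by the $U_k$, we have $R_k(T\theta)\to0$. Finally let $T\to\infty$. We conclude that $p(1-p)=0$.

\emph{Step 3: $F=p$ almost everywhere on $\cP$.} Replacing $F$ by $1-F$ if necessary, assume $p=0$. Put $S(T)=\sup_{h\ge T\theta}\la F\ra_h$, so that $S(T)\ll e^{-\eta T}$ by \eqref{limit}. Fix $T\ge1/\eta$ and let $h\ge T\theta$. If $h_i<T_1\theta_i$, then Lemma~\ref{horo}(b) applies, and the resulting $h'$ has $h'_i\ge T_1\theta_i$ by \eqref{move}. Doing this for each $i$ gives $S(T)\le C\,S(T_1)$, with $C$ independent of $T$. Hence
\[
S(T)\le C^nS(T_n)\ll C^ne^{-\eta T_n}\longrightarrow0 .
\]
So $F$ vanishes almost everywhere on $\{H\ge T\theta\}$. Every orbit in $\cP$ meets this set, and the saturation of a null set is null. Therefore $F$ vanishes almost everywhere on $\cP$.
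\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
(a) Extend $f$ by zero. By Theorem~\ref{thm-erg} and continuity, $f$ has a constant value $c$ on $\cO\cap\cP$. This set is dense in $\cO\setminus\Omega$.

(b) The interior $\cO'$ of $\{f=c\}$ contains $\cO\cap\cP\neq\emptyset$. Let $x\in\cO$ lie in its closure. Choose $x'\in\cO'$ close to $x$, and write $x=e^he^Zx'$ with $h\in\h$ and $e^Z\in U$. If $x'$ is close enough, the paths $e^{tZ}x''$ and $e^{th}e^Zx''$, $0\le t\le1$, stay in $\cO$ for all $x''$ near $x'$. Continuation along them shows that $f=c$ near $e^Zx'$, and then near $x$. So $\cO'$ is closed in $\cO$, and hence equals $\cO$.

(c) Such a set would give a Borel transversal for the countable Borel equivalence relation induced by $\Gamma$ on $Y$. The map sending a point to its representative would be Borel and invariant, hence constant almost everywhere on $\cP$. This is impossible, since countable subsets of $Y$ are null.
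\end{proof}

\section{The domain of convergence of Eisenstein series}\label{sec:conv}

In this section we prove Theorem~\ref{thm-conv}. We first show that off $\cP$ the Eisenstein series is controlled by the points of the orbit in a Siegel set. We then show that on $\Omega$ there are only finitely many of these. A \emph{coset} will mean an element of $(\Gamma\cap B)\backslash\Gamma$.

\begin{lemma}\label{siegelsum}
For real $\lambda$ in the Godement range there is $T\ge1$ such that, for all $x\notin\cP$,
\[
E_\lambda(x)\le2\sum_{\substack{\gamma\in(\Gamma\cap B)\backslash\Gamma\\ \gamma x\in\mathfrak S_T}}e^{(\lambda+\rho)(H(\gamma x))}.
\]
\end{lemma}

\begin{proof}
If $\gamma x\notin\mathfrak S_T$, reduce it at some $i$ with $\a_i(H(\gamma x))<-T$, and call the resulting coset the parent of $\gamma$. By Proposition~\ref{hermite}, every chain of parents ends in $\mathfrak S_T$. Put $s=\frac12(\lambda+\rho)(\a_i^\vee)>1$. By \eqref{count},
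\[
\sum_{\substack{\gamma\in\Gamma_\infty\backslash SL(2,\Z)\\ \im\gamma z<e^{-T}}}(\im\gamma z)^s\ \ll_s\ e^{-T(s-1)}(\im z)^s\qquad(z\in\cF).
\]
So for large $T$ the children of any coset together contribute at most half as much as that coset. Now sum over the generations.
\end{proof}

\begin{lemma}\label{low}
For each $k$ there is $m$ such that every $w\in W$ can be written as $w=w''w'$, where $\ell(w)=\ell(w'')+\ell(w')$, $\ell(w')\le m$, and all roots in $\Phi_w\setminus\Phi_{w'}=w'^{-1}\Phi_{w''}$ have height at least $k$.
\end{lemma}

\begin{proof}
Take $w'$ of minimal length subject to the first and last conditions, and put $p=w'\rho^\vee$. If $\a_j(p)<0$, then $\Phi_{w'}=\Phi_{s_jw'}\cup\{-w'^{-1}\a_j\}$, and the last root has height less than $k$ by minimality. So the integers $\a_j(p)$ all exceed $-k$. It suffices to show that only finitely many $p\in W\rho^\vee$ have this property.

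The coordinates of $\rho^\vee-p$ are nonnegative integers. If there were infinitely many such $p$, Dickson's lemma would give two of them, $p$ and $p+d$, with $d\neq0$, $d$ dominant and $d\le0$. Then $(d|d)\le0$. Also $(p|d)=(\rho^\vee|w'^{-1}d)<0$, because $w'^{-1}d\le d$. This contradicts $(p+d|p+d)=(p|p)$.
\end{proof}

\begin{lemma}\label{straight}
Suppose that $U_kx\cap\cP=\emptyset$. Let $w=w''w'$ be as in Lemma~\ref{low}, and let $\gamma'\in\Gamma(w')$. Then $\beta(w''H(\gamma'x))\ge-\hgt\beta$ for all $\beta\in\cI$.
\end{lemma}

\begin{proof}
Write $\gamma'=u'w'b$ with $u'\in U$ and $b\in B$, and write $\gamma'x=ue^hK$. Put $U''=U\cap w''^{-1}Uw''$. The group $U(w'')$ is transitive on $U/U''$, and hence so is $u'U(w'')u'^{-1}$. Choose $n$ in the latter group with $nu\in U''$. Then $H(w''n\gamma'x)=w''h$. On the other hand,
\[
\gamma'^{-1}n\gamma'\in b^{-1}w'^{-1}U(w'')w'b\subset U_k .
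\]
So $w''n\gamma'x\in\Gamma U_kx$ is not in $\cP$, and \eqref{herm} applies.
\end{proof}

\begin{lemma}\label{level}
If $x\in\Omega$ and $J\subset I$ is connected of affine type, then $\delta_J(H(x))\ge0$.
\end{lemma}

\begin{proof}
Choose $k$ with $U_kx\subset\Omega$. Infinitely many $w$ in the parabolic subgroup $W_J$ have the same factor $w'$ in Lemma~\ref{low}. Put $h=H(w'x)$, so that $\delta_J(h)=\delta_J(H(x))$. By Lemma~\ref{straight}, $\delta(w''h)\ge-1$ for infinitely many $w''\in W_J$. Suppose $\delta_J(h)<0$. The real roots of $J$ fall into finitely many classes modulo $\R\delta_J$, so $\beta(h)\to-\infty$ as $\beta$ runs over the positive ones. Then $\delta(w''h)\to-\infty$ by \eqref{wh}, a contradiction.
\end{proof}

\begin{lemma}\label{kostant}
Given $t>0$ and $m$, there is $\epsilon_0>0$ such that $H(\kappa e^{t\rho^\vee}K)\in\epsilon_0\rho^\vee+\mathfrak C$ whenever $\kappa$ is a product of at most $m$ elements of $\bigcup_iK_i$.
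\end{lemma}

\begin{proof}
By compactness it suffices to show that $q=H(\kappa e^{t\rho^\vee}K)$ lies in $\mathfrak C$. We may compute the decomposition $\kappa e^{t\rho^\vee}=ue^q\kappa'$ in the simply connected group of \cite{KP}. That group acts on the irreducible module of every dominant integral highest weight $\nu$, and $\kappa,\kappa'$ preserve its positive definite contravariant form \cite[Theorem~11.7]{K}.

The operator $e^{-q}u^{-1}=\kappa'e^{-t\rho^\vee}\kappa^{-1}$ multiplies all lengths by at least $e^{-t\nu(\rho^\vee)}$. For $w\in W$ it acts triangularly on the finite-dimensional sum of the weight spaces of weight $\ge w\nu$, with $e^{-(w\nu)(q)}$ as an eigenvalue. Hence $(w\nu)(q)\le t\nu(\rho^\vee)$. Since $\nu$ is arbitrary, $wq\le t\rho^\vee$ for all $w\in W$.

Choose $w_n$ so that $\rho(w_nq)$ tends to its supremum. The $w_nq$ are then bounded, and any limit point $q'$ is dominant and satisfies $q'\le t\rho^\vee$. For connected $J$ of infinite type we get $\delta_J(q')\ge t\hgt\delta_J>0$. So the simple roots vanishing at $q'$ form a diagram of finite type, and $q'\in\mathfrak C$ by \cite[Prop.~3.12]{K}. As $\mathfrak C$ is open and $W$-stable, $q\in\mathfrak C$.
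\end{proof}

\begin{proposition}\label{decay}
Every point of $\Omega$ has a neighbourhood $\cO$ such that, for some $\epsilon>0$,
\[
\beta(H(\gamma x))\ \ge\ \epsilon\,\beta(w\rho^\vee)-\hgt\beta
\]
for all $x\in\cO$, $\beta\in\cI$, $w\in W$ and $\gamma\in\Gamma(w)$.
\end{proposition}

\begin{proof}
For $x=ue^hK$ put $x^-=ue^{h-t\rho^\vee}K$. Since $\Omega$ is open, we can choose $\cO$, $t>0$ and $k$ so that $U_kx^-\subset\Omega$ for all $x\in\cO$. Write $w=w''w'$ as in Lemma~\ref{low}, and correspondingly $\gamma=\gamma''\gamma'$ by Lemma~\ref{bruhat}.

Since $\Gamma_iB\subset BK_i$, we have $\gamma'ue^{h-t\rho^\vee}\in B\kappa$ with $\kappa$ as in Lemma~\ref{kostant}. Thus $H(\gamma'x)=H(\gamma'x^-)+q$ with $q\in\epsilon_0\rho^\vee+\mathfrak C$. By \eqref{loss} and Lemma~\ref{straight},
\[
\beta(H(\gamma x))\ \ge\ \beta(w''H(\gamma'x^-))+\beta(w''q)\ \ge\ -\hgt\beta+\epsilon_0\hgt(w''^{-1}\beta).
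\]
Finally $\hgt(w''^{-1}\beta)\gg\hgt(w^{-1}\beta)=\beta(w\rho^\vee)$, because $w''^{-1}\beta$ has nonnegative coefficients and $w'$ lies in a finite set.
\end{proof}

\begin{proposition}\label{finite}
Let $x\in\Omega$ and $T>0$. Then $x$ has a neighbourhood $\cO$ such that $\gamma\cO$ meets $\mathfrak S_T$ for only finitely many cosets $\gamma$.
\end{proposition}

\begin{proof}
Otherwise there are $x_n\to x$ and $\gamma_n\in\Gamma(w_n)$, in distinct cosets, such that $h^{(n)}=H(\gamma_nx_n)$ satisfies $\a_i(h^{(n)})\ge-T$ for all $i$. Passing to a subsequence, we may assume that $\a_i(h^{(n)})$ is bounded for $i$ in a set $I_0$ and tends to infinity for the other $i$.

Fix $\epsilon'>0$. We claim that the roots $\beta\in\Phi_{w_n^{-1}}$ with $\beta(h^{(n)})\le-\epsilon'\hgt\beta$ have height bounded independently of $n$. If not, then along a subsequence there are such roots $\beta_n$ with $\hgt\beta_n\to\infty$ and $\beta_n/\hgt\beta_n\to\bar\beta$. The limit is supported on $I_0$ and satisfies $(\bar\beta|\bar\beta)=0$. For each $w$ the root $w\beta_n$ is eventually positive, so $w\bar\beta$ has nonnegative coefficients.

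Let $J$ be a connected component of the support of $\bar\beta$. It is not of finite type, for otherwise the longest element of $W_J$ would produce negative coefficients. Since $\delta_J(h^{(n)})$ is bounded, Proposition~\ref{decay} and \eqref{betaw} show that $\delta_J(\beta_n^\vee)$ is bounded. So $(\delta_J|\bar\beta)=0$, which forces $J$ to be affine. As $(\bar\beta|\bar\beta)=0$, it follows that $\bar\beta$ is a positive combination of these $\delta_J$. Hence $\bar\beta(h^{(n)})\ge0$ for large $n$, by Lemma~\ref{level}. But
\[
\beta_n(h^{(n)})/\hgt\beta_n\ \ge\ \bar\beta(h^{(n)})-o(1),
\]
which is a contradiction. This proves the claim.

By \eqref{loss} applied to $\gamma_n^{-1}$, we have $H(x_n)\le w_n^{-1}h^{(n)}$. By \eqref{wh} and the claim, every coordinate of $h^{(n)}$ is therefore at least $-\epsilon'\|w_n^{-1}\|-O_{\epsilon'}(1)$. Now \eqref{indef} gives
\[
|h^{(n)}|\ll\epsilon'\|w_n\|+O_{\epsilon'}(1).
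\]
On the other hand $\|w_n\|\ll1+|h^{(n)}|$, by Proposition~\ref{decay} with $\beta=\delta$. Taking $\epsilon'$ small, we see that $\|w_n\|$ and $h^{(n)}$ are bounded. Then the $t_\beta$ in \eqref{loss} are bounded too, and Lemma~\ref{bruhat} allows only finitely many cosets.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm-conv}]
We may assume that $\lambda$ is real. On $\cP$ the terms of $E_\lambda$ are unbounded, so the interior of the set of convergence lies in $\Omega$. By Lemma~\ref{siegelsum} and Proposition~\ref{finite}, $E_\lambda$ is finite and locally bounded on $\Omega$.

By Proposition~\ref{decay} and Lemma~\ref{bruhat}, $\delta(H(\gamma x))\to\infty$ as $\gamma$ runs over the cosets, uniformly on compact subsets of $\Omega$. For small $\epsilon>0$ the parameter $\lambda+\epsilon\delta$ is still in the Godement range. The terms of $E_\lambda$ are those of $E_{\lambda+\epsilon\delta}$ multiplied by $e^{-\epsilon\delta(H(\gamma x))}$, which gives uniform convergence.

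The same limit shows that orbits in $\Omega$ have closed discrete image in $Y$, and that $\sum_{\gamma\in U_\Z\backslash\Gamma}\psi(\gamma x)$ is continuous on $\Omega$ for each $\psi\in C_c(Y)$. These functions separate the orbits. The remaining assertions are Proposition~\ref{tits}.
\end{proof}

\section{Convergence outside the domain}\label{sec:affine}

Fix a connected $J\subset I$ of affine type. Let $\delta_J^\vee$ be a positive combination of the $\a_j^\vee$, $j\in J$, killed by all $\a_j$, $j\in J$. Put $|h|_J=\max_{j\in J}|\a_j(h)|$. By Lemma~\ref{level}, every $x$ with $\delta_J(H(x))<0$ lies in $\overline\cP$. We show that $E_\lambda$ converges at many such points.

Let $\xi$ be the completed Riemann $\zeta$-function. We need the Gindikin--Karpelevich formula for a single Bruhat cell:
\begin{equation}\label{gk}
\int_{U_\Z\backslash U}\ \sum_{\gamma\in(\Gamma\cap B)\backslash\Gamma(w)}e^{(\nu+\rho)(H(\gamma ue^hK))}\,du
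=e^{(w^{-1}\nu+\rho)(h)}\prod_{\beta\in\Phi_{w^{-1}}}\frac{\xi(\nu(\beta^\vee))}{\xi(1+\nu(\beta^\vee))}.
\end{equation}
For $\nu$ in the Godement range see \cite{G04} and \cite[\S\S3--4]{CGLLM}. The left side is the Laplace transform of a positive measure. By Landau's theorem the formula therefore holds on the whole convex set of real $\nu$ with $\nu(\beta^\vee)>1$ for all $\beta\in\Phi_{w^{-1}}$.

Write $\Gamma_J$ for the set of cosets in $\bigcup_{w\in W_J}\Gamma(w)$.

\begin{lemma}\label{affine}
There are $\epsilon,C_1>0$ with the following property. If $|h|_J<\epsilon$, then for $u$ in a set of measure at least $\frac12$ the point $x=ue^hK$ satisfies
\begin{enumerate}
\item[(a)] $H(\gamma x)\le h+C_1\delta_J^\vee$ for all $\gamma\in\Gamma_J$;
\item[(b)] $\sum_{\gamma\in\Gamma_J,\ \gamma x\in\mathfrak S_T}e^{(\lambda+\rho)(H(\gamma x))}<\infty$ for all $T$ and all real dominant $\lambda$.
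\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in W_J$ the form $\rho-w\rho$ lies in the span of the $\a_j$, $j\in J$, and is at least $2$ on $\beta^\vee$ for all $\beta\in\Phi_{w^{-1}}$. The real coroots of $J$ fall into finitely many classes modulo $\R\delta_J^\vee$. So we can choose forms $\omega_w$ with these two properties from a fixed finite set. They are bounded on the real coroots of $J$, and the dual of \eqref{wh} gives
\[
|(w^{-1}\omega_w)(h)|\ll(1+\ell(w))\,|h|_J .
\]

Choose $c\ge1$ with $\xi(s)/\xi(s+1)\le1/(4r)$ for all $s\ge2c$ (cf.\ \cite[Lemma~3.1]{CGLLM}). Then choose $\epsilon<1$ so that $e^{c(w^{-1}\omega_w)(h)}\le2^{1+\ell(w)}$ when $|h|_J<\epsilon$. By \eqref{gk}, the sum
\[
Z(x)=\sum_{w\in W_J}\ \sum_{\gamma\in(\Gamma\cap B)\backslash\Gamma(w)}e^{(c\,\omega_w+\rho)(H(\gamma x))-\rho(h)}
\]
has mean at most $\sum_{\ell\ge0}r^\ell2^{1+\ell}(4r)^{-\ell}=4$. Hence $Z(x)\le8$ on a set of measure at least $\frac12$. For such $x$,
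\begin{equation}\label{rhobound}
\rho(H(\gamma x)-h)\le C\,(1+|H(\gamma x)|_J)\qquad(\gamma\in\Gamma_J).
\end{equation}
Here $H(\gamma x)-h$ lies in the span of the $\a_j^\vee$, $j\in J$. In particular $\delta_J(H(\gamma x))=\delta_J(h)$ is bounded, so a lower bound for all $\a_j(H(\gamma x))$, $j\in J$, gives a comparable bound for $|H(\gamma x)|_J$.

Let $M_n$ be the maximum of $\rho(H(\gamma x)-h)$ over the cells with $w\in W_J$ and $\ell(w)\le n$. It is attained, by Lemma~\ref{bruhat}. A simple reflection of $W_J$ changes the height of a real root of $J$ by $O(1)$, so $M_n\ll n^2$ by \eqref{wh} and \eqref{loss}. Reducing a maximizer at $j\in J$ gives a coset of length at most $n+1$. So at the maximizer $\a_j(H)\ge-1-2(M_{n+1}-M_n)$ for all $j\in J$, and \eqref{rhobound} yields
\[
M_n\le C'+C'(M_{n+1}-M_n).
\]
If some $M_n$ exceeded $C'$, the sequence would grow exponentially. Hence $M_n\le C'$ for all $n$.

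Consequently, reductions at indices $j\in J$ with $\a_j(H)<-1$ terminate. They lead from $H(\gamma x)$ to some $h'\ge H(\gamma x)$ with $|h'|_J\ll1$. Then $h'-h=s\delta_J^\vee+O(1)$, and $s$ is bounded above since $\rho(h'-h)\le C'$. This proves (a). In (b), $\lambda(H(\gamma x))$ is bounded above by (a), and $|H(\gamma x)|_J\ll1+T$. So the sum is bounded by a multiple of $Z(x)$.
\end{proof}

For a combination $\sigma$ of simple roots and $S\subset I$, let $\sigma_S$ be the part of $\sigma$ supported on $S$.

\begin{lemma}\label{coset}
Let $v$ have minimal length in $vW_J$, and put $\sigma=\rho-v^{-1}\rho$. Then $\sigma(\a_j^\vee)\le0$ for $j\in J$, and $\hgt\sigma_J\ll\hgt\sigma_{I\setminus J}$.
\end{lemma}

\begin{proof}
The first assertion holds because $v\a_j^\vee>0$. Let $S$ be the set of neighbours of $J$ outside $J$, and $S'=I\setminus(J\cup S)$. Replacing $v$ by the minimal element of $vW_{S'}$ changes only $\sigma_{S'}$. So in comparing $\sigma_J$ with $\sigma_S$ we may assume that $\sigma(\a_j^\vee)\le0$ for $j\in S'$ as well. Then
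\begin{equation}\label{quad}
0\le2(\rho|\sigma)=(\sigma|\sigma)\le(\sigma|\sigma_S)\le(\sigma_S|\sigma_S)+(\sigma_J|\sigma_S).
\end{equation}
If $\sigma_S=0$, this forces $\sigma=0$. Otherwise put $m=\hgt\sigma_S$. The numbers $\sigma_J(\a_j^\vee)$, $j\in J$, are bounded above by $O(m)$, and a fixed positive combination of them vanishes. Hence $\sigma_J=s\delta_J+O(m)$ for some $s$. Since $-(\delta_J|\sigma_S)\gg m$, \eqref{quad} gives $s\le O(m)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm-fat}]
We may assume that $\lambda$ is real. Take $T$ from Lemma~\ref{siegelsum}, and let $L$ be large. Consider the nonempty open set of $h$ with
\[
|h|_J<\epsilon,\qquad\delta_J(h)<0,\qquad\a_i(h)>L\quad(i\notin J).
\]
The points $x=ue^hK$ provided by Lemma~\ref{affine} form a subset of $\overline\cP$ of positive measure. Fix one, and put $\tilde h=h+C_1\delta_J^\vee$.

Any $\gamma\in\Gamma$ can be written as $\gamma''\gamma'$, where $\gamma'$ represents a coset in $\Gamma_J$, $\gamma''\in\Gamma(v)$, and $v$ is minimal in $vW_J$. Put $\sigma=\rho-v^{-1}\rho$. The difference $\tilde h-H(\gamma'x)$ is a nonnegative combination of the $\a_j^\vee$, $j\in J$. So \eqref{loss} and Lemma~\ref{coset} give
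\[
\rho(H(\gamma'x))-\rho(H(\gamma x))\ \ge\ \sigma(H(\gamma'x))\ \ge\ \sigma(\tilde h)\ \ge\ (c_1L-c_2)\,\|v\|,
\]
where $c_1,c_2>0$ do not depend on $L$. For large $L$ it follows that $\rho(H(\gamma x))\le\rho(\tilde h)$ for all $\gamma$, and hence $x\notin\cP$.

Suppose that $\gamma x\in\mathfrak S_T$. Since $H(\gamma'x)\le v^{-1}H(\gamma x)$, formula \eqref{wh} gives
\[
\rho(H(\gamma'x))-\rho(H(\gamma x))\ \le\ T\|v^{-1}\|\ \ll\ T\|v\| .
\]
For large $L$ the two inequalities force $v=1$, that is, $\gamma\in\Gamma_J$. Now Lemma~\ref{siegelsum} and Lemma~\ref{affine}(b) show that $E_\lambda(x)<\infty$.
\end{proof}

\end{document}
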